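# Cost-minimal probabilistic causes: decidability for signed weights and the complexity of the partial expected cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baier, Funke, Jantsch, Piribauer and Ziemek showed that minimizing the partial expected cost of a $p$-cause in a Markov chain is PP-hard under Turing reductions. They gave an exponential-time algorithm for non-negative weights and no algorithm for signed weights. We prove that the signed problem is decidable and PSPACE-hard, and that its version with doubly exponentially small precision is PSPACE-complete. For non-negative weights we lower the upper bound to $\mathsf{BPP}^{\mathsf{PP}}$ and prove $\mathsf P^{\mathsf{PP}}$-hardness under many-one reductions. For acyclic chains the problem is $\mathsf P^{\mathsf{PP}}$-complete.

## 1. The problem and the results

An instance consists of a finite Markov chain $(S,s_0,P)$, weights $c:S\to\mathbb Q$ and a number $p\in(0,1]$. All numbers are rational and written in binary. Executions end on entering one of two terminal states, *error* and *safe*, and this happens almost surely from every state. Let $q(s)$ be the probability of reaching *error* from $s$.

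A **$p$-cause** [1] is a prefix-free set $\Pi$ of finite paths from $s_0$ such that every path in $\Pi$ ends in a state with $q\ge p$, and every path to *error* has a prefix in $\Pi$. Its **partial expected cost** is $\sum_{\pi\in\Pi}\Pr(\pi)c(\pi)$, where $c(\pi)$ is the sum of the weights along $\pi$. Write $\mathrm{opt}$ for the infimum over all $p$-causes; this is $\mathrm{pexpcost}^{\min}$ in [1]. We study two problems.

- **PEC:** given an instance and $\theta\in\mathbb Q$, decide whether $\mathrm{opt}\le\theta$.
- **Gap-PEC:** given also $k$ *in binary*, distinguish $\mathrm{opt}\le\theta$ from $\mathrm{opt}\ge\theta+2^{-k}$.

A cause is **threshold-based** if it cuts each path at the first state $s$ with $q(s)\ge p$ at which the accumulated weight is below a threshold $T(s)$. We allow $T(s)=\pm\infty$, and $T(\mathit{error})=+\infty$.

### Previous results

Every other cost problem in [1] is either solved there in polynomial time or reduced to mean-payoff games. For the partial expected cost, [1] proves two things.

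- With non-negative weights, an optimal threshold-based cause can be computed in pseudo-polynomial time. This gives EXPTIME for binary input.
- PEC is PP-hard under Turing reductions, even for acyclic chains with non-negative weights.

For signed weights, [1] gives only the lower bound. I am not aware of stronger bounds in the journal version [2] or elsewhere.

The algorithm of [1] reduces to partial expectations in Markov decision processes. With signed weights, these can be approximated to error $\varepsilon$ in time exponential in the instance and polynomial in $\log(1/\varepsilon)$ [3]. Their exact threshold problem is at least as hard as the Positivity problem for linear recurrences [4], so that reduction does not by itself give decidability.

### New results

**Theorem 1 (signed weights).**

1. Every instance has an optimal threshold-based cause whose finite thresholds have polynomial bit length.
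2. The number $\mathrm{opt}$ is algebraic. PEC can be decided, and such a cause computed, in exponential space.
3. PEC is PSPACE-hard.
4. Gap-PEC is PSPACE-complete. A cause of cost at most $\mathrm{opt}+2^{-k}$ can be computed in polynomial space, with $k$ in binary.

**Theorem 2 (non-negative weights; acyclic chains).**

1. For non-negative weights, PEC is in $\mathsf{BPP}^{\mathsf{PP}}$.
2. For acyclic chains with signed weights, PEC is in $\mathsf P^{\mathsf{PP}}$.
3. PEC is $\mathsf P^{\mathsf{PP}}$-hard, even for acyclic chains with non-negative weights.

In parts 1 and 2, an optimal cause can be computed with the same resources.

All our hardness results use polynomial-time many-one reductions and $p=1/2$.

| Instances | Previously | This paper |
|---|---|---|
| acyclic | PP-hard (Turing); in PSPACE by direct recursion | $\mathsf P^{\mathsf{PP}}$-complete |
| non-negative | PP-hard (Turing); in EXPTIME | $\mathsf P^{\mathsf{PP}}$-hard; in $\mathsf{BPP}^{\mathsf{PP}}$ |
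| signed | PP-hard (Turing); no decision procedure | PSPACE-hard; in EXPSPACE; gap version PSPACE-complete |

For non-negative weights, the two bounds differ only by randomization, and the problem is not in PP unless $\mathsf{PP}=\mathsf P^{\mathsf{PP}}$. Signed weights make the problem strictly harder unless $\mathsf{PSPACE}=\mathsf{BPP}^{\mathsf{PP}}$.

We use the following published results.

- The existential theory of the reals is in PSPACE [9].
- $\mathsf{PP}^{\mathsf{PH}}\subseteq\mathsf P^{\mathsf{PP}}=\mathsf P^{\#\mathsf P}$ [10].
- Iterated integer matrix multiplication is in uniform $\mathsf{NC}^2$, hence in polylogarithmic space [11].
- Finite stochastic shortest path problems in which every policy terminates are solvable in polynomial time by linear programming [12].
- Reachability in bounded one-counter automata is PSPACE-complete [6]; the problem is defined in Section 4.

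## 2. Optimal thresholds

Let $Q=S\setminus\{\mathit{error},\mathit{safe}\}$, $n=|Q|$ and $A=\{s\in Q:q(s)\ge p\}$. We may assume $s_0\in Q$. Write $X_0,X_1,\dots,X_\zeta$ for an execution, where $\zeta$ is the termination time. Put $C_t=\sum_{i=1}^t c(X_i)$ and $W=\max(1,\max_s|c(s)|)$. The bracket $[E]$ is $1$ if the statement $E$ holds and $0$ otherwise; $[z^e]F$ denotes a coefficient of $F$.

A **rule** is a stopping time $\tau\le\zeta$ with $X_\tau\in A\cup\{\mathit{error},\mathit{safe}\}$. The stopped paths that do not end in *safe* form a $p$-cause, and every $p$-cause arises in this way. Define
$$V_\tau(s,w)=\mathbb E_s\big[(w+C_\tau)\,[X_\tau\ne\mathit{safe}]\big],\qquad V(s,w)=\inf_\tau V_\tau(s,w).$$
Then $\mathrm{opt}=V(s_0,c(s_0))$. Each $V(s,\cdot)$ is nondecreasing and 1-Lipschitz, being an infimum of affine functions with slopes in $[0,1]$.

Extend any function $f(s,w)$ on $Q$ by $f(\mathit{error},w)=w$ and $f(\mathit{safe},w)=0$, and set
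$$Lf(s,w)=\sum_t P(s,t)\,f(t,w+c(t)).$$
Conditioning on the first step gives the Bellman equations
$$V=\min(w,LV)\ \text{ on }A,\qquad V=LV\ \text{ on }Q\setminus A.\tag{1}$$

A rule is *stationary* if its decision depends only on the current configuration $(s,w)$.

**Lemma 3.** Let $\tau$ be stationary and let $|f(s,w)|=O(1+|w|)$. Suppose $f\le w$ where $\tau$ stops and $f\le Lf$ where it continues. Then $f\le V_\tau$. If the hypotheses hold with equality, then $f=V_\tau$.

*Proof.* Iterating the hypotheses gives $f(s,w)\le\mathbb E_s f(X_{\tau\wedge k},w+C_{\tau\wedge k})$ for every $k$, with equality in the second case. Since $|C_t|\le W\zeta$ and $\mathbb E\zeta<\infty$, dominated convergence applies as $k\to\infty$. ∎

In particular, a stationary rule that always attains the minimum in (1) is optimal. For $s\in A$, the advantage of continuing is
$$D_s(w):=w-LV(s,w)=\sup_{\tau\ge1}\,(b_\tau w-a_\tau),\tag{2}$$
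where $b_\tau=\Pr_s(X_\tau=\mathit{safe})$ and $a_\tau=\mathbb E_s\big[C_\tau[X_\tau\ne\mathit{safe}]\big]$. Thus $D_s$ is nondecreasing, as observed in [1] for non-negative weights.

For all upper bounds we scale the weights to integers. Define
$$T(s)=\inf\{w\in\mathbb Z:D_s(w)\ge0\}\in\mathbb Z\cup\{\pm\infty\}.$$
The rule "stop at $(s,w)$ iff $w<T(s)$" is optimal; we also call this rule $T$. The next lemma proves Theorem 1(1).

**Lemma 4.** In polynomial time one can determine which $T(s)$ equal $+\infty$ and which equal $-\infty$, and compute an integer $K\ge W$ with $|T(s)|\le K$ for all other $s\in A$.

*Proof.* Let $B=\lceil W\max_s\mathbb E_s\zeta^2\rceil$, which is computable by solving linear systems. Then $\|W\zeta\|_2\le B$ and $|a_\tau|\le B$. Let $\beta=\mu^n$, where $\mu$ is the least positive transition probability.

If $q(s)<1$, the rule $\tau=\zeta$ has $b_\tau\ge\beta$, so
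$$D_s(w)\ge\beta w-B\qquad(w\ge0).\tag{3}$$

Call $s\in A$ *exposed* if some path from $s$ to *safe* has no intermediate state in $A$. For exposed $s$, every $\tau\ge1$ has $b_\tau\ge\beta$. Hence $D_s(w)\le\beta w+B$ for $w\le0$. Together with (3), this gives $|T(s)|\le B/\beta+1$.

Now let $s\in A$ be unexposed. Let $\sigma$ be the first time $t\ge1$ at which $X_t$ is exposed or terminal. The last $A$-state on a path to *safe* is exposed, so $X_\sigma\ne\mathit{safe}$. Put
$$d=\sup\{-\mathbb E_sC_\tau:\ \tau\text{ a rule with }1\le\tau\le\sigma\}.$$
This is a finite stochastic shortest path problem, so $d$ is a rational number computable in polynomial time. By (2), $D_s\ge d$ everywhere. There are three cases.

- If $d\ge0$, then $T(s)=-\infty$.
- If $d<0$ and $q(s)=1$, no exposed state is reachable. Then $\sigma=\zeta$, $D_s\equiv d$ and $T(s)=+\infty$.
- If $d<0$ and $q(s)<1$, then (3) bounds $T(s)$ from above. It remains to bound it from below.

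In the last case, take any rule $\tau\ge1$ and put $x=\Pr(\tau>\sigma)$. On the event $\tau>\sigma$, the rule continues from an exposed state, so $b_\tau\ge\beta x$. The variables $C_\tau[X_\tau\neq\mathit{safe}]$ and $C_{\tau\wedge\sigma}$ agree outside this event and differ by at most $2W\zeta$ on it. Cauchy–Schwarz gives $-a_\tau\le d+2B\sqrt x$. For $w<0$, therefore,
$$b_\tau w-a_\tau\le d+2B\sqrt x-\beta|w|x\le d+\frac{B^2}{\beta|w|}.$$
So $D_s(w)<0$ whenever $w<-B^2/(\beta|d|)$. ∎

## 3. Upper bounds for signed weights

### 3.1 Exact solution: Theorem 1(2)

Outside $[-K,K]$ the optimal decisions are known. We summarize each of the two infinite tails by a first-passage matrix. This is the standard device for quasi-birth–death processes; see [13], which also treats such matrices in the existential theory of the reals.

For $w>K$, the optimal rule stops exactly on $A^+=\{s:T(s)=+\infty\}$. Let $U^+(s,w)$ be the cost of the rule that stops on $A^+$ at *every* weight. It is affine in $w$, with rational coefficients computable in polynomial time. Let $P^+$ be the restriction of $P$ to $Q\times Q$, with the rows of $A^+$ set to zero. The difference $h=V-U^+$ satisfies
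$$h(s,w)=\sum_{t\in Q}P^+(s,t)\,h(t,w+c(t))\qquad(w>K).$$

For $j\ge0$, let *level $j$* consist of the configurations with $K+(j-1)W<w\le K+jW$. Let $h_j\in\mathbb R^{nW}$ list the values of $h$ on level $j$. A step changes the level by at most one, so the equation above reads
$$h_j=M_{-1}h_{j-1}+M_0h_j+M_1h_{j+1}\qquad(j\ge1)\tag{4}$$
for explicit non-negative rational matrices $M_i$.

These matrices describe a killed walk whose lifetime is at most $\zeta$. Let $G(x,y)$ be the probability that this walk, started at position $x$ of level 1, first enters level 0 at position $y$. Iterating (4) until that entrance, as in Lemma 3, shows that
$$h_1=Gh_0\quad\text{for every solution of (4) of at most linear growth.}\tag{5}$$
By conditioning on the first step and translation invariance,
$$G=M_{-1}+M_0G+M_1G^2,\qquad G\ge0,\qquad G\mathbf 1\le\mathbf 1.\tag{6}$$
Moreover, $G$ is the only solution of (6). Indeed, if $G'$ is any solution and $v$ is any vector, then $(G'^jv)_{j\ge0}$ is a bounded solution of (4). So $G'v=Gv$ by (5).

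The tail $w<-K$ is symmetric, with stopping set $A^-=\{s:T(s)>-\infty\}$ and affine function $U^-$.

Form a system $\Phi$ whose real unknowns are $v(s,w)$, for $s\in Q$ and integers $|w|\le K+W$, and the entries of two matrices $G^\pm$. Its constraints are:

- the Bellman equations (1) for $v$ at all $|w|\le K$;
- the conditions (6) for $G^+$ and $G^-$, each with the matrices $M_i$ of its own tail;
- the equations $h^\pm_1=G^\pm h^\pm_0$, where $h^\pm=v-U^\pm$.

The function $V$ and the true first-passage matrices solve $\Phi$.

Conversely, take any solution and extend $v$ to both tails by $h_j^\pm=(G^\pm)^jh_0^\pm$. The extension has linear growth. By (4), on the tails it satisfies $v=w$ where $T$ stops and $v=Lv$ where $T$ continues. In the window it satisfies (1). By Lemma 3, $v$ is the cost of a stationary rule, so $v\ge V$. Also, $v\le w$ wherever $T$ stops and $v\le Lv$ wherever $T$ continues. Lemma 3 gives $v\le V$.

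Thus $\Phi$ has exactly one solution. Its coordinates are algebraic, because $\Phi$ is a semialgebraic system over $\mathbb Q$.

The system has exponential size. To decide PEC, test whether $\Phi$ together with $v(s_0,c(s_0))\le\theta$ is satisfiable. To find the finite thresholds, test $\Phi$ together with $w\ge Lv(s,w)$, for $|w|\le K$. By [9], this takes exponential space. ∎

### 3.2 High precision in polynomial space

Markov's inequality gives $\Pr_s(\zeta>2B)\le1/2$ for every $s$. Hence $\Pr_s(\zeta>2Bj)\le2^{-j}$. The cost of an execution from $s_0$ has absolute value at most $2W\zeta$.

Put $j=2(k+3+\lceil\log_2B\rceil)$ and $N=2Bj$. The *truncated cost* of a rule counts only executions with $\tau\le N$. By Cauchy–Schwarz, it differs from the true cost by at most $2B\,2^{-j/2}\le2^{-k-2}$.

Fix a threshold vector and make its stopping configurations absorbing. Its truncated cost is obtained from the $N$-th power of the transition matrix on configurations with $|w|\le(N+1)W$. Both $N$ and the dimension are at most exponential in the input length. The entries are computable in polynomial time and have a common denominator of polynomial length. By [11], truncated costs can therefore be compared with rationals, and with each other, in polynomial space.

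Enumerate all threshold vectors with entries in $\{-K,\dots,K\}\cup\{\pm\infty\}$ and keep one of least truncated cost. By Lemma 4, that least truncated cost is within $2^{-k-2}$ of $\mathrm{opt}$, and the true cost of the chosen vector is at most $\mathrm{opt}+2^{-k-1}$. Comparing its truncated cost with $\theta+2^{-k-1}$ solves Gap-PEC. This proves the upper bounds in Theorem 1(4). ∎

## 4. PSPACE-hardness for signed weights

A *bounded one-counter automaton* has finitely many locations, a bound $b$, and transitions $(l,d,g_1,g_2,l')$ with $|d|\le b$ and $g_1,g_2\in[0,b]$. All numbers are integers in binary. Such a transition leads from $(l,x)$ to $(l',x+d)$ if $g_1\le x\le g_2$ and $0\le x+d\le b$. Reachability of a given configuration from $(l_0,0)$ is PSPACE-complete [6].

Tighten the guards so that $g_1\le x\le g_2$ implies $0\le x+d\le b$, and delete transitions with empty guards. After adding one transition, the question is whether a location $l_*$ is reachable. Let $r_k$ be the number of runs of length $k$ from $(l_0,0)$ to $l_*$.

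There are two obstacles. A threshold rule tests only lower bounds on the weight, so we simulate upper bounds by cancellation. The resulting signal is doubly exponentially small, so the rest of the cost must be known exactly. We arrange this by using a random walk with an explicit Wiener–Hopf factorization (see [14] for the classical method).

### 4.1 Upper guards by cancellation

Build a graph with integer edge labels. It has vertices $(l,\sigma)$ for $\sigma=\pm1$. For each transition and each $\sigma$, add two paths of three edges, with fresh inner vertices:

- from $(l,\sigma)$ to $(l',\sigma)$, with labels $-g_1,\ g_1,\ d$;
- from $(l,\sigma)$ to $(l',-\sigma)$, with labels $-(g_2+1),\ g_2+1,\ d$.

Add an isolated vertex $\bot$, and let $E$ be the edge set. Put $f(l_*,\sigma)=\sigma$, and $f=0$ on all other vertices.

Call a path from $(l_0,+1)$ *admissible* if all partial sums of its labels are non-negative. For $x\ge0$,
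$$\big([x\ge g_1]-[x\ge g_2+1]\big)\,[x+d\ge0]=[g_1\le x\le g_2].$$
Count the admissible paths of length $3k$ and sum $x$ that end in $(l,\sigma)$, each with sign $\sigma$. By this identity and induction on $k$, the signed count equals the number of runs of length $k$ to $(l,x)$. Hence
$$\sum_{\pi\text{ admissible of length }3k}f(\mathrm{last}(\pi))=r_k.\tag{7}$$
Paths of other lengths end at vertices with $f=0$.

### 4.2 The chain

Let $N=2^m$ be the least power of two exceeding $b+1$. Put
$$\varepsilon=\frac1{64N},\qquad\kappa=\frac{\varepsilon}{2N|E|},\qquad u(z)=\frac1N\sum_{i=0}^{N-1}z^i.$$
Define $\varphi(z)=\sum_d\varphi_dz^d$ by
$$1-\varphi(z)=(1-\varepsilon u(z))\,(1-\varepsilon u(1/z)).\tag{8}$$
Its nonzero coefficients are
$$\varphi_0=\frac{2\varepsilon-\varepsilon^2}N,\qquad\varphi_d=\frac\varepsilon N-\frac{\varepsilon^2(N-|d|)}{N^2}\quad(0<|d|<N).$$
Each is at least $\varepsilon/(2N)=\kappa|E|$, and $\varphi(1)\le2\varepsilon$.

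Every vertex $o$ becomes a state of weight 0, and $s_0=(l_0,+1)$. The terminal states also have weight 0. With probability $1/2$, the chain moves from $o$ to an *exit state* $e_o$ of weight $-\frac12+\frac14f(o)$, and from there to *error*. Otherwise it plays a *round*:

1. Draw a sign $\xi$ and $i,j\in\{0,\dots,N-1\}$ uniformly and independently. Accumulate the weight $d=\xi i$.
2. Survive with probability $4\varepsilon-2\varepsilon^2$ if $i=0$, and $4\varepsilon-4\varepsilon^2[j\ge i]$ if $i>0$. Otherwise go to *safe*.
3. On survival, follow each edge that leaves $o$ with label $d$ with probability $\kappa/\varphi_d$. With the remaining probability go to $\bot$.

From any vertex, the probability of playing and surviving a round with increment $d$ is exactly $\varphi_d$. The probability of following a given outgoing edge is exactly $\kappa$.

A round needs only polynomially many states. Draw the bits of $i$ and $j$ in pairs, most significant first. A state records:

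- $o$, $\xi$, the bit position and the current bit of $i$, which together determine its weight;
- the result of comparing $i$ and $j$ so far;
- the prefix of $i$, as long as it is a prefix of the $m$-bit expansion of $0$ or of the absolute value of some label.

Take $p=1/2$. Vertices have $q\ge1/2$, exit states have $q=1$, and states inside a round have $0<q\le4\varepsilon$. Stopping at an exit state costs the same as continuing. So the only decisions that matter are made at vertices, where the accumulated weight is an integer.

### 4.3 The optimal rule and its cost

The expected number of survived rounds is $\varphi(1)/(1-\varphi(1))\le1$. Hence $|V(o,w)|\le|w|+N+1$. For $w\in\{-1,0\}$ it follows that
$$\Big|D_o(w)-\frac{w-c(e_o)}2\Big|\le2\varepsilon(2N+1)<\frac18.$$
Since $-\frac34\le c(e_o)\le-\frac14$, we get $D_o(-1)<0<D_o(0)$. By monotonicity of $D_o$, it is optimal to stop at a vertex exactly when the weight is negative.

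Under this rule, let $\Gamma_{o,x}$ be the expected number of visits to $(o,x)$, for $x\ge0$. For $x<0$, let $\Psi_x$ be the probability of stopping at a vertex with weight $x$. Put $\Gamma(z)=\sum_{o,x}\Gamma_{o,x}z^x$ and $\Psi(z)=\sum_x\Psi_xz^x$. Both series converge absolutely on $|z|=1$.

Every visit to a vertex is either the initial one or follows a survived round. So $\Gamma+\Psi=1+\varphi\Gamma$, and (8) gives
$$\Gamma(z)\,(1-\varepsilon u(z))=\frac{1-\Psi(z)}{1-\varepsilon u(1/z)}.$$
The Fourier series on the left has only non-negative powers of $z$. The one on the right has only non-positive powers, with constant term $\gamma=(1-\varepsilon/N)^{-1}$. Both sides therefore equal $\gamma$, and
$$\Gamma(z)=\frac\gamma{1-\varepsilon u(z)},\qquad\Psi(z)=1-\gamma\,(1-\varepsilon u(1/z)).$$
Since $u(1)=1$ and $u'(1)=(N-1)/2$, the number
$$\theta=\Psi'(1)+\tfrac12\Gamma'(1)-\tfrac14\Gamma(1)$$
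is rational and computable in polynomial time.

For $o\ne\bot$, the number $\Gamma_{o,x}$ is the sum of $\kappa^{\text{length}}$ over admissible paths to $o$ with sum $x$. Adding the costs of stops and exits, and using (7),
$$\mathrm{opt}=\sum_{x<0}x\Psi_x+\frac12\sum_{o,x}\Gamma_{o,x}\Big(x-\frac12+\frac{f(o)}4\Big)=\theta+\frac18\sum_{k\ge0}\kappa^{3k}r_k.$$

If $l_*$ is unreachable, then $\mathrm{opt}=\theta$. Otherwise it is reachable within $\lambda(b+1)$ steps, where $\lambda$ is the number of locations, and
$$\mathrm{opt}\ge\theta+\kappa^{3\lambda(b+1)}/8.$$
This gap is at least $2^{-k}$ for an integer $k$ computable in binary in polynomial time. Since PSPACE is closed under complement, both PEC and Gap-PEC are PSPACE-hard. This completes the proof of Theorem 1. ∎

## 5. The upper bounds of Theorem 2

For $\rho:Q\to\mathbb Z\cup\{\pm\infty\}$ with $\rho=-\infty$ outside $A$, let $V_\rho$ be the cost of the rule "stop iff $w<\rho(s)$". An *evaluation query* asks for the sign of $V_\rho(s,w)-\theta$ or of $LV_\rho(s,w)-\theta$. The second kind reduces to the first by adding a fresh copy of $s$ at which the rule does not stop.

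### 5.1 Polynomially many queries suffice

**Lemma 5.** If the chain is acyclic or the weights are non-negative, then $T$ can be computed in polynomial time with evaluation queries.

*Proof.* In an acyclic chain, $D_s$ depends only on the thresholds of proper descendants of $s$. Process the states in reverse topological order, and find each finite $T(s)$ by binary search in $[-K,K]$.

Now let the weights be non-negative. Maintain a set $F\subseteq A$ of states whose thresholds are known. Initially $F$ consists of the states with infinite thresholds (Lemma 4). While $F\ne A$, put
$$m=\max_{s\in A\setminus F}T(s),\qquad H^*=\{s\in A\setminus F:T(s)=m\}.$$
It suffices to find $m$ and $H^*$, since we can then enlarge $F$.

For $H\subseteq A\setminus F$, let $\rho_H$ equal $T$ on $F$, $m$ on $H$, and $-\infty$ elsewhere. Put $D^H_s(w)=w-LV_{\rho_H}(s,w)$. Then $D_s^H\le D_s$. Equality holds for $w\ge m$, because $\rho_H$ and $T$ make the same decisions at those weights and the weight never decreases.

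Consequently, the condition "$D^\emptyset_s(w)\ge0$ for all $s\in A\setminus F$" holds exactly when $w\ge m$. The rule $\rho_\emptyset$ does not involve $m$, so binary search finds $m$.

Next start with $H=A\setminus F$. While some $s\in H$ has $D_s^H(m-1)\ge0$, remove it from $H$. No state of $H^*$ is ever removed, since $D_s^H(m-1)\le D_s(m-1)<0$ for such a state.

For the final $H$, let $\Delta=V_{\rho_H}-V\ge0$. We claim that
$$\Delta(s,w)\le\sum_{t\in Q}P(s,t)\,\Delta(t,w+c(t))\qquad(w\ge m-1).\tag{9}$$
Where both rules stop, the left side is zero. Where both continue, equality holds. The remaining configurations are $(s,m-1)$ with $s\in H\setminus H^*$. There $\Delta=w-LV<LV_{\rho_H}-LV$, so (9) holds strictly.

On $w\ge m-1$ the function $\Delta$ is bounded, since it vanishes for $w\ge m$. The chain terminates almost surely, so iterating (9) gives $\Delta=0$ there. A strict inequality in (9) is then impossible. Hence $H=H^*$. ∎

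In an acyclic chain, after clearing denominators, $V_\rho(s,w)$ is a sum over paths of integers computable in polynomial time. It is thus a difference of two #P functions. With Lemma 5, this proves Theorem 2(2).

### 5.2 Signs of coefficient sums

A *circuit* here is a division-free arithmetic circuit computing a polynomial in $\mathbb Z[z]$. A **coefficient sum** is an integer
$$Z=\sum_{y\in\{0,1\}^m}[z^{e_y}]F_y.$$
Here $m$ is polynomial in the input length, and the circuit for $F_y$ and the binary exponent $e_y$ are computable in polynomial time from the input and $y$.

The degrees of the $F_y$ and the bit length of $Z$ are at most exponential, with bounds computable in polynomial time. A product of polynomially many coefficients is again a single coefficient: if $R$ exceeds all degrees and exponents involved, then
$$\prod_i[z^{e_i}]F_i=\big[z^{\sum_ie_iR^i}\big]\prod_iF_i(z^{R^i}).\tag{10}$$

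The method of the next lemma is due to Meiburg [5], who uses the beta integral below to place PosSLP in $\mathsf{BPP}^{\mathsf{PP}}$ and also extracts coefficients in Galois rings. We give a full proof, with a search over scales that uses one random prime.

**Lemma 6.** The sign of a coefficient sum, in $\{-1,0,1\}$, can be computed in randomized polynomial time with a PP oracle, with exponentially small error probability.

*Proof.* **Step 1: fractional parts.** Let $k_y\ge1$ be integers computable in polynomial time. We show that $\sum_y([z^{e_y}]F_y)/k_y$ can be approximated modulo 1, to polynomially many bits, in $\mathsf{FP}^{\mathsf{PP}}$.

By partial fractions, $1/k_y$ is congruent modulo 1 to a sum of fractions whose denominators are the maximal prime powers $\ell^a$ dividing $k_y$. Fix one of them, and write $F=F_y$ and $e=e_y$.

Take the least $d$ such that $\ell^d-1$ exceeds both $e$ and the degree bound for $F$. Let $f$ be the lexicographically first monic irreducible polynomial of degree $d$ over $\mathbb F_\ell$, lifted to coefficients in $[0,\ell)$. Work in the local ring $\mathcal R=(\mathbb Z/\ell^a)[x]/(f)$.

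For each nonzero polynomial $g$ of degree less than $d$ with coefficients in $[0,\ell)$, put $\omega_g=g^{\ell^{da}}\in\mathcal R$. The kernel of $\mathcal R^\times\to\mathbb F_{\ell^d}^\times$ has order $\ell^{d(a-1)}$. So the $\omega_g$ form a cyclic group that maps isomorphically onto $\mathbb F_{\ell^d}^\times$.

If $\omega$ generates this group and $0<|i|<\ell^d-1$, then $\omega^i-1$ is a unit, and hence $\sum_g\omega_g^i=0$. Therefore
$$[z^e]F=(\ell^d-1)^{-1}\sum_g\omega_g^{-e}F(\omega_g)\qquad\text{in }\mathcal R.$$
Taking constant coordinates expresses $[z^e]F$ modulo $\ell^a$ as a sum of exponentially many efficiently computable residues.

The original sum is thus congruent modulo 1 to a sum of exponentially many fractions in $[0,1)$. Each fraction is computable in polynomial time with an NP oracle, which is used to factor $k_y$ and to find $f$. Round all fractions to a common dyadic precision; polynomially many bits make the total error as small as required. The sum of the numerators is a $\#\mathsf P^{\mathsf{NP}}$ function. By [10] and binary search, it is computable in $\mathsf{FP}^{\mathsf{PP}}$.

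**Step 2: scaling.** Let $N_j=(2j+1)!/(j!)^2$. Then $N_0=1$ and $4<N_{j+1}/N_j\le6$. Moreover,
$$\frac1{N_j}=\int_0^1x^j(1-x)^j\,dx=\sum_{i=0}^j\frac{[z^i](1-z)^j}{j+1+i}.$$
By (10) and Step 1, we can approximate $Z/(rN_j)$ modulo 1 for $j$ and $r$ given in binary. Put $x_j=Z/N_j$. We can thus compute a rational $y_j\in(-r/2,r/2]$ such that $x_j-y_j$ is within $1/100$ of $r\mathbb Z$.

**Step 3: finding the scale.** Choose $J\ge3$ of polynomial bit length with $|Z|\le2^J$. Then $|x_J|\le1/8$. Let $n_j$ be an integer nearest to $x_j$. The nonzero numbers among $n_0,\dots,n_J$ have at most $J(J+1)$ prime divisors in total. A random prime $r\ge7$ of suitable polynomial bit length divides none of them, except with exponentially small probability. Fix such an $r$.

Call $j$ *small* if $|y_j|\le1/4$. The index $J$ is small. If $j$ is small, then $x_j$ is within $0.26$ of a multiple of $r$. That multiple is $n_j$, so it is zero, and $|x_j|\le0.26$.

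In particular, if $0$ is small then $Z=0$. Otherwise binary search finds an index $j$ that is not small while $j+1$ is small. Then $|x_j|\le6\cdot0.26$. Since $r\ge7$, this forces $|x_j-y_j|\le1/100$. As $|y_j|>1/4$, the numbers $y_j$, $x_j$ and $Z$ have the same sign. ∎

### 5.3 Evaluation queries are coefficient sums

**Lemma 7.** For non-negative integer weights, a positive multiple of $V_\rho(s,w)-\theta$ is a coefficient sum, uniformly in the input.

*Proof.* Choose $K'\ge w$ above all finite thresholds of $\rho$. Let $\Omega=Q\times\{w,\dots,K'\}$. Split $\{w,\dots,K'\}$ into consecutive intervals $I_0<\dots<I_k$, with $k\le n$, on each of which the set of stopping states is constant.

Let $P_j$ be the restriction of $P$ to $Q\times Q$, with the rows of the states that stop on $I_j$ set to zero. Let $M_j$ be the $\Omega\times\Omega$ matrix with entry $P_j(t,t')$ at $((t,x),(t',x+c(t')))$ for $x\in I_j$, and zeros elsewhere. On $\Omega$,
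$$V_\rho=\Big(I-\sum_jM_j\Big)^{-1}g.$$
At a stopping configuration, $g(t,x)=x$. Elsewhere, $g(t,x)$ is the contribution to $LV_\rho(t,x)$ of the successors outside $\Omega$. Above $K'$, the function $V_\rho$ is affine in the weight, with coefficients computable in polynomial time. So the entries of $g$ are computable in polynomial time and have a common denominator of polynomial length.

Weights never decrease, so $M_jM_i=0$ for $i<j$. Hence $I-\sum_jM_j=(I-M_k)\cdots(I-M_0)$, and
$$V_\rho=R_0R_1\cdots R_k\,g,\qquad R_j=(I-M_j)^{-1}.\tag{11}$$

The matrix $R_j$ sums over paths whose weights, except possibly the last, lie in $I_j$. By monotonicity it suffices to check the first and the last-but-one weight. Let $P_j(z)$ have entries $P_j(t,t')z^{c(t')}$. Then the entry of $R_j-I$ at $((t,x),(t',x'))$ is
$$[x\in I_j]\,[x'-c(t')\in I_j]\cdot[z^{x'-x}]\big((I-P_j(z))^{-1}-I\big)_{t,t'}.\tag{12}$$

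Let $E=(I-P_j(0))^{-1}$, a rational matrix computable in polynomial time. The matrix $Y=E\,(P_j(z)-P_j(0))$ is divisible by $z$. Taking $h$ least with $2^h>K'-w$, we have
$$(I-P_j(z))^{-1}=(I-Y)^{-1}E\equiv\Big(\prod_{i<h}(I+Y^{2^i})\Big)E\pmod{z^{2^h}}.\tag{13}$$
The right side has polynomial-size circuits with rational constants.

Track numerators and positive integer denominators gate by gate. This gives a positive integer $\delta$, itself computed by a polynomial-size circuit, such that $\delta$ times each of these polynomials has a polynomial-size integer circuit. By (12), every entry of every $\delta R_j$ is a coefficient of a circuit constructible in polynomial time.

Now expand (11) as a sum over $k+1$ intermediate configurations. Multiply by $\delta^{k+1}$ and by the denominators of $g$ and $\theta$, and apply (10). ∎

Lemmas 5–7 compute $T$ with a PP oracle and small total error probability. One more evaluation query decides PEC. This proves Theorem 2(1). ∎

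**Remark.** In a chain with non-negative integer weights, (13) likewise expresses a positive multiple of $\Pr(\text{total weight}\le R)-\theta$ as a coefficient sum. The same holds with any finite union of intervals in place of $[0,R]$. So the *cost problem* of Haase and Kiefer [7], placed in the counting hierarchy in [8], also lies in $\mathsf{BPP}^{\mathsf{PP}}$.

## 6. Many-one hardness for $\mathsf P^{\mathsf{PP}}$

We must simulate adaptive counting queries inside one stopping problem.

A *bit sum* is a random variable $y_0+\sum_ly_l\xi_l$, with integers $y_l$ and independent fair bits $\xi_l$. A *max-circuit* defines numbers $v_1,\dots,v_G$ by
$$v_g=\mathbb E\max\Big(Y_g,\ a_g+\sum_{i<g}\alpha_{gi}v_i\Big),\tag{14}$$
where each $Y_g$ is a bit sum, $a_g\in\mathbb Q$ and $\alpha_{gi}\in\mathbb Q_{\ge0}$.

These gates are monotone and convex. To compute arbitrary counting functions with them, we carry shifted copies of $-t$ and $-t^2$ along with each integer $t$.

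**Lemma 8.** Let $\mathcal L\in\mathsf P^{\mathsf{PP}}$. From an input word one can construct in polynomial time a max-circuit with $v_G=1$ if the word is in $\mathcal L$, and $v_G=0$ otherwise.

*Proof.* **Iterated counting.** We may assume that the machine for $\mathcal L$ makes exactly $k-1$ queries. Each asks for the number of satisfying assignments of a Boolean circuit with exactly $r$ inputs. Encode a machine configuration $h$ and a pending answer $a\le2^r$ as $t=2^{r+1}h+a$, using $m$ bits. Let $t_0$ encode the initial configuration with a dummy answer.

Define a polynomial-size Boolean circuit $\mathcal C(t,x)$ on two $m$-bit numbers. It runs the machine from $t$ until the next query or until it halts.

- If it reaches a query $\mathcal C'$ in configuration $h'$, it accepts all $x<2^{r+1}h'$. It also accepts all $x=2^{r+1}h'+y$ with $0\le y<2^r$ and $\mathcal C'(y)=1$.
- If the machine halts, it accepts exactly when $x=0$ and the machine has accepted.

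Put $f(t)=\#\{x:\mathcal C(t,x)=1\}$, $t_{i+1}=f(t_i)$ and $H=2^m$. All of $t_0,\dots,t_k$ lie in $[0,H)$, and $t_k\in\{0,1\}$ is the machine's answer.

Each of $f$, $H-f$ and $H^2-f^2$ counts the satisfying assignments of a Boolean circuit with parameter $t$. For the last one, count pairs $(x,x')$ that are not both accepted. Let $F$ be any of these three functions.

**Encoding by subset sums.** We use the standard encoding to construct a bit sum $Z$, on $\nu$ bits say, with
$$F(t)=2^\nu\Pr(Z=t)\qquad(0\le t<H).\tag{15}$$
Write the circuit for $F$ with NAND gates. Take one fair bit for each input, including the bits $\xi_0,\dots,\xi_{m-1}$ of the parameter. Take an output bit and a slack bit for each gate.

For a gate with inputs $x,y$, output $o$ and slack $s$, the form $x+y+2o-s-2$ vanishes for exactly one $s$ if $o=\mathrm{NAND}(x,y)$, and for no $s$ otherwise. Let $e_1,e_2,\dots$ be these forms, together with the form "circuit output minus 1". Put
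$$Z=\sum_{i<m}2^i\xi_i+\sum_{j\ge1}(4H)^je_j.$$
Since $|e_j|\le3$, we have $Z=t$ exactly when the parameter bits encode $t$ and all $e_j$ vanish. This proves (15).

**Point probabilities from maxima.** For integers $R\ge1$ and $|y|\le R$,
$$[y=0]=2\sum_{u=1}^R\big(\max(y,u)+\max(y,-u)\big)+\max(y,1)+\max(y,-1)-(y+R)(y+R+1).$$
This follows from the two identities
$$2\sum_{u=-R}^R\max(y,u)=(y+R)(y+R+1),\qquad \max(y,1)+\max(y,-1)-2\max(y,0)=[y=0].$$

Take a power of two $R\ge H+\max|Z|$. Let $U$ be uniform on $\{1,\dots,R\}$ and independent of $Z$, so that $Z\pm U$ are bit sums. Substitute $y=t-Z$ and take expectations:
$$\begin{aligned}\Pr(Z=t)={}&2R\,\mathbb E\max(Z+U,t)+2R\,\mathbb E\max(Z-U,t)\\&+\mathbb E\max(Z+1,t)+\mathbb E\max(Z-1,t)\\&+(H^2-t^2)+(2R+1-2\,\mathbb EZ)(H-t)+\gamma.\end{aligned}$$
The constant $\gamma$ does not depend on $t$. It is computable in polynomial time from $H$, $R$, $\mathbb EZ$ and $\mathbb EZ^2$. All the other coefficients are non-negative.

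Suppose we have gates with values $t$, $H-t$ and $H^2-t^2$. Four more gates compute the four expected maxima. Since $F(t)\ge0$, a fifth gate with $Y=0$ computes $F(t)$. Doing this for all three choices of $F$ advances the triple from $t_i$ to $t_{i+1}$.

Start with three constant gates for $t_0$, repeat $k$ times, and end with the gate for $t_k$. ∎

**Lemma 9.** Given a max-circuit with $v_G\in\{0,1\}$, one can construct in polynomial time an acyclic instance with non-negative weights and $p=1/2$, and a rational $\theta$, such that $\mathrm{opt}\le\theta$ iff $v_G=1$.

*Proof.* Let the integer $\Lambda\ge1$ bound all $|a_g|$, $\max|Y_g|$ and $\sum_i\alpha_{gi}$. Put
$$N_g=(4\Lambda)^g,\qquad O_g=2N_g-\mathbb EY_g,\qquad\hat a_g=N_g-a_g-\sum_{i<g}\alpha_{gi}O_i,\qquad\eta=\frac1{64\Lambda N_G}.$$
Then $0\le O_g\le3N_g$, so $\hat a_g\ge N_g-\Lambda-3\Lambda N_{g-1}\ge0$. Also $0\le N_g-Y_g\le2N_g$.

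For each gate $g$, create an entry state $s_g$ and a decision state $d_g$, both of weight 0. The terminal states have weight 0, and the initial state is $s_G$.

From $s_g$, a sequence of fair binary choices accumulates the weight $\eta^g(N_g-Y_g)$. Non-negative state weights suffice, because after complementing some bits a non-negative bit sum has non-negative coefficients. The chain then moves to $d_g$ or to *safe*, with probability $1/2$ each.

From $d_g$ the chain moves:

- with probability $1/2$, to an exit state of weight $\eta^g\hat a_g$, and then to *error*;
- with probability $2\alpha_{gi}\eta^{g-i}$, to $s_i$, for each $i<g$;
- with the remaining probability, to *safe*.

The remaining probability is positive because $2\Lambda\eta<1/2$. So $1/2\le q(d_g)<1$, and the entry and sampling states have $q<1/2$. The only decisions that matter are therefore made at the states $d_g$. The chain is acyclic, and all its numbers have polynomial bit length.

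We show by induction on $g$ that
$$V(s_g,0)=\tfrac14\eta^g(O_g-v_g+\delta_g),\qquad|\delta_g|\le16\Lambda\eta N_g.\tag{16}$$
Let $\lambda_g=a_g+\sum_{i<g}\alpha_{gi}v_i$, and consider $d_g$ at weight $w=\eta^g(N_g-Y_g)$. By the Lipschitz property, $|V(s_i,w)-V(s_i,0)|\le2\eta^gN_g$. The induction hypothesis and the definition of $\hat a_g$ give
$$LV(d_g,w)=\tfrac12w+\tfrac12\eta^g(N_g-\lambda_g+e),$$
where
$$|e|\le\Lambda\cdot16\Lambda\eta N_{g-1}+8\Lambda\eta N_g=12\Lambda\eta N_g.$$
By (1),
$$V(d_g,w)=\tfrac12w+\tfrac12\eta^g\big(N_g-\max(Y_g,\lambda_g-e)\big).$$
Average over $Y_g$ and multiply by the probability $1/2$ of reaching $d_g$. This yields (16).

In particular $|\delta_G|\le1/4$. So $\mathrm{opt}\le\frac14\eta^G(O_G-\frac12)$ holds exactly when $v_G=1$. ∎

Lemmas 8 and 9 prove Theorem 2(3). The weights can be made integers by scaling.

## 7. What remains open

Two gaps remain. For cyclic chains with non-negative weights, the only randomness is the prime in Lemma 6; removing it would give $\mathsf P^{\mathsf{PP}}$-completeness. For signed weights, exact PEC lies between PSPACE and EXPSPACE. A lower bound of $2^{-2^{\mathrm{poly}}}$ on nonzero values of $|\mathrm{opt}-\theta|$ would make it PSPACE-complete by Theorem 1(4). We do not prove such a bound.
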